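\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Partitions of random integers]{The phase transition for partitions of random integers into parts of equal sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of splitting $n$ random integers into two sets of equal sum is well understood when the sizes of the sets are free. We locate the phase transition for any fixed number of sets, with free or prescribed sizes. This confirms a prediction of Bauke, Mertens and Engel, and closes the gap in the phase diagram of Borgs, Chayes, Mertens and Pittel. For real weights, we also find the asymptotic value of the expected optimum.
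\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix an integer $k\ge 2$. Let $X_1,\ldots,X_n$ be independent and uniformly distributed on $\{1,\ldots,M\}$, where $M=M(n)\to\infty$. Split $\{1,\ldots,n\}$ into $k$ non-empty parts, and call the sum of the $X_i$ over a part its \emph{load}. The \emph{discrepancy} of the partition is the largest load minus the smallest. A partition is \emph{perfect} if its discrepancy is at most $1$. Let $J\in\{0,\ldots,k-1\}$ be the residue of $T:=\sum_i X_i$ modulo $k$. When $J=0$, a partition is perfect exactly when all loads are equal.

Let $N$ be the number of perfect partitions, and let $D_1\le D_2\le\cdots$ list the discrepancies of all partitions, the parts being unordered. Define
\[
M_*:=\biggl(\frac{k^{n+k/2}}{k!}\biggr)^{1/(k-1)}\sqrt{\frac{3}{2\pi n}},\qquad \lambda:=\biggl(\frac{M_*}{M}\biggr)^{k-1}.
\]
Our first result says that perfect partitions disappear when $M$ passes $M_*$.

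\begin{thm}\label{thm1}
Let $n\to\infty$.
\begin{enumerate}
\item[$(a)$] If $\lambda\to\infty$, then $N/\bigl(\binom kJ\lambda\bigr)\to1$ in probability.
\item[$(b)$] If $\lambda\to\lambda_0\in(0,\infty)$, then the law of $N$ given $J=j$ converges to the Poisson law with mean $\binom kj\lambda_0$. In particular,
\[
\pp(N=0)\to\frac1k\sum_{j=0}^{k-1}\exp\biggl(-\binom kj\lambda_0\biggr).
\]
\item[$(c)$] If $\lambda\to0$, then the points $\lambda D_1^{k-1},\lambda D_2^{k-1},\ldots$ converge in law to a Poisson process of rate one on $[0,\infty)$. Thus, with high probability, there is no perfect partition and the optimal partition is unique.
\end{enumerate}
\end{thm}

In terms of $\kappa=\lim n^{-1}\log M$, the threshold is $\kappa=(\log k)/(k-1)$. (All logarithms are natural.)

Now require the parts to have sizes $m_1,\ldots,m_k$, where $m_a/n\to p_a$. Let $N^{(m)}$ be the number of perfect partitions with these sizes, and $D^{(m)}$ the least discrepancy. Write $[k]=\{1,\ldots,k\}$. We assume that
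\begin{equation}\label{feas}
\sum_{a\in A}p_a<\sqrt{|A|/k}\quad\text{for all non-empty } A\subsetneq[k].
\end{equation}
If one of these inequalities is strictly reversed, the parts in $A$ are too heavy even when they receive the smallest numbers, and $D^{(m)}$ has order $Mn$.

A \emph{kernel} is a measurable map from $x\in[0,1]$ to a probability measure $q(\cdot|x)$ on $[k]$. Let $\mq(p)$ be the set of kernels such that
\begin{equation}\label{constr}
\int_0^1q(a|x)\,dx=p_a,\qquad \int_0^1x\,q(a|x)\,dx=\frac1{2k}\qquad(a\in[k]).
\end{equation}
For a partition $P$ of $[k]$ into $|P|$ blocks, put
\[
H_q(P):=-\int_0^1\sum_{A\in P}q(A|x)\log q(A|x)\,dx,
\]
and define
\[
\kappa_c(p):=\sup_{q\in\mq(p)}\ \min_{|P|\ge2}\ \frac{H_q(P)}{|P|-1}.
\]

\begin{thm}\label{thm2}
Suppose that \eqref{feas} holds and $n^{-1}\log M\to\kappa\in(0,\infty)$. Then $\kappa_c(p)>0$, and we have the following.
\begin{enumerate}
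\item[$(a)$] If $\kappa<\kappa_c(p)$, then $N^{(m)}\ge1$ with high probability.
\item[$(b)$] If $\kappa>\kappa_c(p)$, then $n^{-1}\log D^{(m)}\to\kappa-\kappa_c(p)$ in probability.
\end{enumerate}
\end{thm}

Comparing the number of candidate partitions with $M^{k-1}$ would suggest that only the partition $P$ into singletons matters. This is false already for $k=3$; see the end of Section \ref{sec2}.

For $k=2$ we can say more. Put $b_n:=(m_1-m_2)/n$ and $b:=\lim b_n$, so that \eqref{feas} reads $|b|<\sqrt2-1$. The equations
\[
\int_0^1\tanh(\zeta x+\eta)\,dx=-b,\qquad\int_0^1x\tanh(\zeta x+\eta)\,dx=0
\]
have a unique solution $(\zeta,\eta)$. With $U$ uniform on $[0,1]$, let
\[
\varphi(b):=b\eta+\ee\log\bigl(2\cosh(\zeta U+\eta)\bigr),\qquad \nu^2:=\mathrm{Var}\bigl(\log\cosh(\zeta U+\eta)\bigr).
\]

\begin{thm}\label{thm3}
Under the hypotheses of Theorem \ref{thm2}, let $k=2$ and $0<b<\sqrt2-1$. Then $\kappa_c(p)=\varphi(b)$ and $\nu>0$. Let $t_n:=n^{-1/2}(\log M-n\varphi(b_n))$, and let $G$ be a centered Gaussian variable with variance $\nu^2$.
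\begin{enumerate}
\item[$(a)$] $\pp(N^{(m)}\ge1)-\pp(G>t_n)\to0$.
\item[$(b)$] If $t_n\to-\infty$, then $n^{-1/2}\log N^{(m)}+t_n$ converges in law to $G$.
\item[$(c)$] If $t_n\to+\infty$, then $n^{-1/2}\log D^{(m)}-t_n$ converges in law to $G$, and the optimal partition is unique with high probability.
\end{enumerate}
\end{thm}

Our last result is about real weights, with free sizes.

\begin{thm}\label{thm4}
Let $D$ be the least discrepancy of a partition into $k$ parts of $n$ independent weights $U_1,\ldots,U_n$ that are uniform on $[0,1]$.
\begin{enumerate}
\item[$(a)$] $(M_*D)^{k-1}$ converges in law to $Exp(1)$.
\item[$(b)$] $M_*\,\ee(D)\to\Gamma\bigl(k/(k-1)\bigr)$. In particular, for $k=2$,
\[
\ee(D)\sim\sqrt{2\pi n/3}\;2^{-n}.
\]
\end{enumerate}
\end{thm}

For two parts and real weights, Karmarkar, Karp, Lueker and Odlyzko \cite{kklo} showed in 1986 that the median of $D$ has order $\sqrt n\,2^{-n}$. Lueker \cite{lueker} later proved that the mean is exponentially small. As far as we know, the order of the mean has not been determined before. The phase transition for integer weights was observed by Gent and Walsh \cite{gw}, computed by Mertens \cite{mertens}, and proved by Borgs, Chayes and Pittel \cite{bcp}. The case $k=2$ of Theorem \ref{thm1} and of Theorem \ref{thm4}$(a)$ belongs to \cite{bcp}.

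For $k\ge3$, Bauke, Mertens and Engel \cite{bme} predicted the threshold from a heuristic computation of the first moment. Their critical value is $M_*$ without the factor $k!$, since they count ordered partitions. The best rigorous bounds are due to Pittel \cite{pittel}, in response to a question of T.~and G.~Varghese. He showed that with high probability no partition has equal loads if $\kappa>\frac12\log k$, and that one exists with limiting probability at least $1/(1+k^2)$ if $\kappa<-\log(1-2k^{-2})/(2k-2)$. For $k=3$, these two values of $\kappa$ are about $0.549$ and $0.063$. Bovier and Kurkova \cite{bk} proved Poisson convergence for $k$ parts of equal size, with real or sufficiently large integer weights. They conjectured a similar result for free sizes, and identified linearly dependent tuples of partitions as the obstacle. Lemma \ref{degenerate} below disposes of these tuples.

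Two parts of unequal sizes were studied by Borgs, Chayes, Mertens and Pittel \cite{bcmp}. They found the function $\varphi$ and the Gaussian variable $G$. They proved that perfect partitions do not exist for $\kappa>\varphi(b)$, and obtained the conclusion of Theorem \ref{thm3}$(b)$ below a lower curve $\kappa_-(b)$. They left open the region between the two curves, the scaling window, the size of the optimum above the threshold, and its uniqueness. Theorem \ref{thm3} answers these questions. In a related direction, Concetti and Franchini \cite{cf1,cf2} have proved Poisson limits for the energies of randomly sampled configurations of a linear random Hamiltonian.

We prove Theorems \ref{thm1}--\ref{thm3} by conditioning on the leading $O(\log n)$ digits of each weight. These digits determine, through a local limit theorem, the number of partitions whose loads lie in a wide window. The remaining digits spread the loads evenly over that window. The comparison of an exact constraint with a thickened one, which is then evaluated by a local limit theorem for a product measure, appears in Chatterjee \cite{chatterjee}. The use of factorial moments, with tuples sorted by rank, follows \cite{bcp,bk}, and the restriction to typical sequences is standard in information theory. Conditions that balance entropy against dimension also govern the equal sums problem of Ford, Green and Koukoulopoulos \cite{fgk}.

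\section{Preliminaries}\label{prelim}

Let $d:=k-1$. The letters $C$ and $c$ stand for positive constants that do not depend on $n$, and that may differ between occurrences. Inequalities are asserted only for large $n$.

A \emph{labeling} is a vector $\sigma\in[k]^n$. Its loads are $S_a(\sigma):=\sum_{i:\sigma_i=a}X_i$. Let $v_1,\ldots,v_d$ be the standard basis of $\zz^d$ and let $v_k:=-(v_1+\cdots+v_d)$. These $k$ vectors are affinely independent. Define
\[
V(\sigma):=\sum_{i=1}^nX_iv_{\sigma_i}=(S_a-S_k)_{a\le d}.
\]
The discrepancy of $\sigma$ is $\|V(\sigma)\|$, for the norm
\[
\|z\|:=\max\{z_1,\ldots,z_d,0\}-\min\{z_1,\ldots,z_d,0\}.
\]
Let $\Gamma_j$ be the set of $z\in\zz^d$ whose coordinate sum is $j$ modulo $k$. Then $V(\sigma)\in\Gamma_J$. By subtracting the minimum from $(z,0)$, we can identify $\zz^d$ with the set of vectors in $\zz^k$ whose least entry is $0$. This shows that $\Gamma_j$ has $\binom kj$ points of norm at most $1$, and that $\zz^d$ has $(w+1)^k-w^k$ points of norm at most an integer $w$. So the unit ball has volume $k$, and
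\begin{equation}\label{ball}
|\{z\in\Gamma_j:\|z\|\le w\}|\sim w^d\quad\text{as } w\to\infty.
\end{equation}

Consider a tuple $(\sigma^1,\ldots,\sigma^r)$ of labelings. Its \emph{pattern} at $i$ is $(\sigma^1_i,\ldots,\sigma^r_i)$. Its \emph{rank}, written $\rk$, is the dimension of the affine hull of the vectors
\[
u_i:=(v_{\sigma^1_i},\ldots,v_{\sigma^r_i})\in\zz^{dr},\qquad 1\le i\le n.
\]

\begin{lmm}\label{anti}
Suppose that the $X_i$ are independent, each uniform on an interval of at least $L$ integers. Then for $w\ge1$ and $z_1,\ldots,z_r\in\rr^d$,
\[
\pp\bigl(\|V(\sigma^l)-z_l\|\le w\text{ for all }l\bigr)\le(Cw/L)^{\rk},
\]
where $C$ depends only on $k$ and $r$. For weights that are uniform on $[0,1]$, this holds with $L=1$ and any $w>0$.
\end{lmm}
\begin{proof}
Choose $\rk$ indices whose vectors $u_i$ are linearly independent, and condition on the other weights. There are finitely many possibilities for these vectors, so the event confines the chosen weights to a set of diameter at most $Cw$.
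\end{proof}

For $l\le r$, join two labels $a,a'\in[k]$ if there are indices $i,i'$ with $\sigma^l_i=a$ and $\sigma^l_{i'}=a'$ at which $(\sigma^1,\ldots,\sigma^{l-1})$ has the same pattern. Let $P_l$ be the partition of $[k]$ into connected components. We write $P(a)$ for the block of a partition $P$ that contains $a$. By construction, $P_l(\sigma^l_i)$ is a function of $(\sigma^1_i,\ldots,\sigma_i^{l-1})$, and the function does not depend on $i$.

\begin{lmm}\label{rank}
We have $dr-\rk\le\sum_{l=1}^r(|P_l|-1)$.
\end{lmm}
\begin{proof}
Let $E_l$ be the span of the differences $u_i-u_{i'}$ for the tuple $(\sigma^1,\ldots,\sigma^l)$. It projects onto $E_{l-1}$. The kernel of the projection contains $(0,\ldots,0,v_a-v_{a'})$ whenever $a$ and $a'$ are joined, and these vectors span a space of dimension $k-|P_l|$. Hence $\rk=\dim E_r\ge\sum_l(k-|P_l|)$.
\end{proof}

\begin{lmm}\label{entropy}
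For the uniform kernel $q\equiv1/k$,
\[
H_q(P)\ge(|P|-1)\frac{\log k}{k-1},
\]
with strict inequality if $1<|P|<k$.
\end{lmm}
\begin{proof}
We have $H_q(P)=\log k-k^{-1}\sum_{A\in P}|A|\log|A|$. By convexity, $t\log t\le(t-1)(k\log k)/(k-1)$ on $[1,k]$, strictly so in the interior. Now sum over $t=|A|$, $A\in P$.
\end{proof}

\section{A smoothed local limit theorem}\label{secllt}

This section and the next treat two cases together. In the \emph{free case}, every labeling is called \emph{admissible}, and $q_n=q\equiv1/k$. In the \emph{constrained case}, a labeling is admissible if it uses each label $a$ exactly $m_a$ times. In that case we assume that $M\ge\exp(n^{1/4})$, and that we are given kernels $q_n\in\mq(m/n)$ such that
\begin{equation}\label{regular}
q_n(a|x)\ge c,\qquad|q_n(a|x)-q_n(a|x')|\le C|x-x'|,\qquad q_n\to q\text{ uniformly.}
\end{equation}
Put $R:=M^dn^{d/2}$ in the free case and $R:=M^dn^d$ in the constrained case.

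Let $x_i:=X_i/M$, $y_i:=n^{-2}\lceil n^2x_i\rceil$ and $y:=(y_1,\ldots,y_n)$. Let $\mg_0$ be the event that the empirical law of the $y_i$ is within Wasserstein distance $\ep_n$ of the uniform law on $[0,1]$, where $\ep_n\to0$ so slowly that $\pp(\mg_0)\to1$. Define a product probability measure on labelings by
\[
Q(\sigma):=\prod_{i=1}^nq_n(\sigma_i|y_i).
\]
Call an admissible $\sigma$ \emph{typical} if it uses all $k$ labels and, for each partition $P$ of $[k]$, the sum $\sum_i\log q_n(P(\sigma_i)|y_i)$ exceeds its $Q$-mean by at most $n^{2/3}$. The set $\Omega$ of typical labelings is determined by $y$. By Hoeffding's inequality,
\begin{equation}\label{atyp}
Q(\sigma\text{ is admissible but not typical})\le e^{-cn^{1/3}}.
\end{equation}
On $\mg_0$, every $\sigma\in\Omega$ and every $P$ satisfy
\begin{equation}\label{typ}
\prod_{i=1}^nq_n(P(\sigma_i)|y_i)\le e^{-nH_q(P)+o(n)}.
\end{equation}

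Let $\Delta:=\lceil M\exp(-n^{1/4})\rceil$. Let $\xi_1,\ldots,\xi_d$ be independent, each being the difference of two independent uniform variables on $\{1,\ldots,\Delta\}$. Put $\xi:=\sum_{a\le d}\xi_a(v_a-v_k)$, which lies in $\Gamma_0$. With $\pp_\xi$ denoting probability over $\xi$ alone, define
\[
\rho(z):=R\sum_{\sigma\in\Omega}Q(\sigma)\,\pp_\xi(V(\sigma)+\xi=z).
\]
No value of $\xi$ has probability more than $\Delta^{-d}$, and
\begin{equation}\label{supbd}
R\Delta^{-d}\le e^{Cn^{1/4}}.
\end{equation}

\begin{lmm}\label{llt}
There are a random variable $I\ge0$ with $\ee(I)\le e^{-cn}$, and a function $\gamma$ of $y$ with $0<\gamma\le C$ and $1/\gamma$ tight, such that on $\mg_0$,
\[
|\rho(z)-\gamma|\le o(1)+n^dI\quad\text{for all } z\in\Gamma_J\text{ with }\|z\|\le M.
\]
The $o(1)$ term is deterministic. The same bound holds if the sum defining $\rho$ runs over all admissible labelings. In the free case, $\gamma=k^{k/2}(3/2\pi)^{d/2}$.
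\end{lmm}
\begin{proof}
By \eqref{atyp} and \eqref{supbd}, the two versions of $\rho$ differ by $o(1)$, so we sum over all admissible labelings. We write out the constrained case. For the free case, delete the variable $\omega$ and the coordinates that count labels.

Write $z=\sum_{a\le k}t_av_a$ with integers $t_a$ that sum to $T$. Then $|t_a-T/k|\le M$, and $V(\sigma)+\xi=z$ if and only if $S_a+\xi_a=t_a$ for all $a\le d$. By Fourier inversion,
\begin{equation}\label{inversion}
\rho(z)=\frac{n^d}{(2\pi)^{2d}}\int\Phi(\theta)F(\theta,\omega)\,e^{-\ii\sum_{a\le d}(\theta_at_a/M+\omega_am_a)}\,d\theta\,d\omega,
\end{equation}
where $\theta\in[-\pi M,\pi M]^d$, $\omega\in[-\pi,\pi]^d$ and, with $\theta_k=\omega_k=0$,
\[
\Phi(\theta):=\ee\, e^{\ii\sum_{a\le d}\theta_a\xi_a/M},\qquad F(\theta,\omega):=\prod_{i=1}^n\sum_{a=1}^kq_n(a|y_i)e^{\ii(\theta_ax_i+\omega_a)}.
\]
Note that $0\le\Phi\le1$ and $\int\Phi=(2\pi M/\Delta)^d=e^{o(n)}$. Since $q_n\ge c$, the $i$th factor of $F$ has modulus at most
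\begin{equation}\label{factor}
1-c\sum_{a\le d}\bigl(1-\cos(\theta_ax_i+\omega_a)\bigr).
\end{equation}

Let $I$ be the integral of $\Phi|F|$ outside the cube $[-1,1]^{2d}$. At a point outside the cube, pick $a$ with $\max\{|\theta_a|,|\omega_a|\}>1$. If $|\theta_a|<1/2$, then $\cos(\theta_ax_i+\omega_a)\le\cos(1/2)$. If $|\theta_a|\ge1/2$, then
\[
|\ee\, e^{\ii\theta_ax_i}|=\biggl|\frac{\sin(\theta_a/2)}{M\sin(\theta_a/2M)}\biggr|\le1-c.
\]
Indeed, the ratio is at most $\pi/|\theta_a|$, and for $|\theta_a|\le2\pi$ it converges uniformly to $|2\sin(\theta_a/2)/\theta_a|$. In both cases \eqref{factor} has mean at most $1-c$. By independence, $\ee|F|\le e^{-cn}$, and so $\ee(I)\le e^{-cn}$.

Inside the cube, \eqref{factor} shows that on $\mg_0$,
\begin{equation}\label{dominate}
|F(\theta,\omega)|\le\exp\Bigl(-c\sum_{i}\sum_{a\le d}(\theta_ax_i+\omega_a)^2\Bigr)\le e^{-cn(|\theta|^2+|\omega|^2)}.
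\end{equation}
Let $n_a(\sigma)$ be the number of $i$ with $\sigma_i=a$. Under $Q$, the vector
\[
n^{-1/2}\bigl((S_a-t_a)/M,\ n_a-m_a\bigr)_{a\le d}
\]
is a constant plus a sum of $n$ independent vectors of size $O(n^{-1/2})$. Its mean is $\mu+o(1)$, where
\[
\mu:=n^{-1/2}\sum_{i=1}^n\bigl(y_i(q_n(a|y_i)-1/k),\ q_n(a|y_i)-m_a/n\bigr)_{a\le d}.
\]
On $\mg_0$ its covariance matrix is $\Sigma+o(1)$, where $\Sigma$ is the integral over $x\in[0,1]$ of the covariance matrix of $(x1_{\{a'=a\}},1_{\{a'=a\}})_{a\le d}$ for $a'\sim q(\cdot|x)$. This matrix is positive definite because $q\ge c$. So the characteristic function of the vector is $\exp(\ii u\cdot\mu-\frac12u^T\Sigma u)+o(1)$, uniformly for bounded $u$.

Substitute $(\theta,\omega)=u/\sqrt n$ in \eqref{inversion}. For bounded $u$ we have $\Phi\to1$, since $|\xi_a|\le M$. By \eqref{dominate}, the cube contributes $\gamma+o(1)$, where $\gamma$ is the value at $\mu$ of the centered Gaussian density with covariance $\Sigma$.

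In the constrained case, the summands of $\mu$ are i.i.d.\ and bounded. By \eqref{constr} and \eqref{regular}, their mean is $O(M^{-1}+n^{-2})$. Hence $\mu$ and $1/\gamma$ are tight. In the free case, $\mu=0$ and $\Sigma_{aa'}=\frac13(k^{-1}1_{\{a=a'\}}-k^{-2})$. Thus $\det\Sigma=3^{-d}k^{-k}$, which gives the stated value of $\gamma$.
\end{proof}

By Markov's inequality, if $c$ is small enough then the event
\[
\mg:=\mg_0\cap\{\ee(I\mid y)\le e^{-cn}\}
\]
has probability tending to one. It is determined by $y$.

\section{From smoothed counts to exact counts}\label{secexact}

In this section we assume that $M\ge\exp(n^{1/4})$. For each $n$, fix a value of $y$ for which $\mg$ holds, and a residue $j$. Let $\pp'$ and $\ee'$ denote probability and expectation given $y$ and $J=j$. The results below hold for every such sequence of choices, and therefore hold uniformly over the choices.

Given $y$, the $X_i$ are independent, each uniform on an interval of at least $L:=\lfloor M/n^2\rfloor$ integers. In particular, $\pp(J=j\mid y)\ge1/(2k)$, so the extra conditioning on $J$ multiplies probabilities by at most $2k$.

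A labeling that misses a label has discrepancy at least $T/k>M$, and any other labeling has rank $d$. So by Lemma \ref{anti}, for any set $\mathcal A$ of labelings and any set $W$ of lattice points of norm at most $M$,
\begin{equation}\label{crude}
\ee'Q(\sigma\in\mathcal A,\ V(\sigma)\in W)\le n^C\,|W|\,M^{-d}\,Q(\mathcal A).
\end{equation}

Fix a number $h>0$ such that
\begin{equation}\label{hcond}
H_q(P)\ge(|P|-1)h\text{ for all }P,\text{ with strict inequality if }1<|P|<k.
\end{equation}
Fix also $r\ge1$. Call an $r$-tuple of labelings \emph{generic} if each of the $k^r$ patterns occurs at least twice, and \emph{proper} if no two of its members differ only by a permutation of the labels. A generic tuple is proper and has rank $dr$. The \emph{weight} of a tuple is $\prod_lQ(\sigma^l)$. Since $q_n\ge c$, the non-generic tuples have total weight at most $e^{-cn}$. The next lemma shows that the proper ones remain negligible when their lower rank is taken into account.

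\begin{lmm}\label{degenerate}
Summing over the proper, non-generic tuples in $\Omega^r$, we have
\[
\sum Q(\sigma^1)\cdots Q(\sigma^r)\,e^{nh(dr-\rk)}\le e^{-cn}.
\]
\end{lmm}
\begin{proof}
It suffices to consider the tuples with given partitions $P_1,\ldots,P_r$. Once $\sigma^1,\ldots,\sigma^{l-1}$ are chosen, there are at most $C$ possibilities for the sequence $(P_l(\sigma_i^l))_{i\le n}$. By \eqref{typ}, the possible $\sigma^l\in\Omega$ have total $Q$-measure at most $e^{-nH_q(P_l)+o(n)}$. By Lemma \ref{rank}, our tuples therefore contribute at most
\begin{equation}\label{chain}
\exp\Bigl(-n\sum_{l=1}^r\bigl(H_q(P_l)-(|P_l|-1)h\bigr)+o(n)\Bigr).
\end{equation}
By \eqref{hcond}, this is exponentially small unless every $|P_l|$ is $1$ or $k$.

Assume the latter, and let $B:=\{l:|P_l|=1\}$. Note that $1\in B$. Lemma \ref{rank} says that $\rk\ge d|B|$. For tuples with $\rk>d|B|$, the bound \eqref{chain} improves by a factor $e^{-nh}$, which is enough.

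Next, consider the tuples for which $(\sigma^l)_{l\in B}$ is not generic. These subtuples have total weight at most $e^{-cn}$. Given the subtuple, choose the other members in increasing order of $l$. There are at most $C$ choices for each of them, and each choice has $Q$-measure at most $e^{-nhd+o(n)}$ by \eqref{typ} and \eqref{hcond}. Since $dr-\rk\le d(r-|B|)$, the contribution is at most $e^{-cn+o(n)}$.

We claim that no other tuples remain. Suppose that $(\sigma^l)_{l\in B}$ is generic and $\rk=d|B|$. The whole tuple is not generic, so there is some $l_0\notin B$. The affine hull of the $u_i$ projects onto $\rr^{d|B|}$ and has dimension $d|B|$, so the projection has an affine inverse. Hence there are maps $f_l:[k]\to\rr^d$ with
\[
v_{\sigma_i^{l_0}}=\sum_{l\in B}f_l(\sigma^l_i)\quad\text{for all }i.
\]
All combinations of arguments occur on the right. If two of the $f_l$ were non-constant, then varying these two arguments would give a relation $v_{a_1}+v_{a_2}=v_{a_3}+v_{a_4}$ with $a_1\notin\{a_3,a_4\}$, contradicting affine independence. So $\sigma^{l_0}$ is obtained by applying a map $[k]\to[k]$ to a single $\sigma^l$. This map is a permutation, because $\sigma^{l_0}$ uses all labels. Thus the tuple is not proper.
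\end{proof}

\begin{prop}\label{moments}
Suppose that
\begin{equation}\label{wcond}
\max\{1,Me^{-nh-o(n)}\}\le w\le M.
\end{equation}
Let $W_1,\ldots,W_r$ be subsets of $\{z\in\Gamma_j:\|z\|\le w\}$, each with at least $cw^d$ elements. Then, summing over the proper tuples in $\Omega^r$,
\[
\ee'\sum\prod_{l=1}^r\frac{R\,Q(\sigma^l)}{|W_l|}1_{\{V(\sigma^l)\in W_l\}}=\gamma^r+o(1).
\]
\end{prop}
\begin{proof}
By Lemma \ref{anti}, the contribution of a tuple is at most its weight times
\[
C(R/w^d)^r(w/L)^{\rk}\le n^C(M/w)^{dr-\rk}\le e^{nh(dr-\rk)+o(n)}.
\]
By Lemma \ref{degenerate}, we may discard the non-generic tuples. It then suffices to show that, uniformly over $z_l\in W_l$,
\begin{equation}\label{generic}
R^r\sum_{\text{generic}}Q(\sigma^1)\cdots Q(\sigma^r)\,\pp'(V(\sigma^l)=z_l\text{ for all }l)=\gamma^r+o(1).
\end{equation}

Take a generic tuple and any possible values $\xi^1,\ldots,\xi^r$ of $\xi$. We claim that
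\begin{equation}\label{shift}
\bigl|\pp'(V(\sigma^l)=z_l\text{ for all }l)-\pp'(V(\sigma^l)+\xi^l=z_l\text{ for all }l)\bigr|\le\frac{C\Delta}{L^{dr+1}}.
\end{equation}
Both events imply $J=j$, so it is enough to prove this when we condition on $y$ alone. Then $X=(X_1,\ldots,X_n)$ is uniform on a box in $\zz^n$.

Mark one index for each pattern. Build $e\in\zz^n$ from the zero vector as follows. For each $l\le r$ and $a\le d$, add $\xi_a^l$ at the marked index whose pattern has $a$ in position $l$ and $k$ elsewhere, and subtract $\xi^l_a$ at the marked index with pattern $(k,\ldots,k)$. Then $|e_i|\le C\Delta$ and $\sum_ie_iu_i=(\xi^1,\ldots,\xi^r)$. Thus $X\mapsto X+e$ is a bijection from the integer solutions of the second system in \eqref{shift} to those of the first.

If a solution of either system lies in the box and its partner does not, then one of its marked coordinates is within $C\Delta$ of an end of its interval. The marked coordinates have this property with probability at most $C\Delta/L$. The unmarked indices still show every pattern. So by Lemma \ref{anti}, given the marked coordinates, either system holds with probability at most $CL^{-dr}$. This proves \eqref{shift}.

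Now let $\xi^1,\ldots,\xi^r$ be independent copies of $\xi$, and replace $V(\sigma^l)$ by $V(\sigma^l)+\xi^l$ in \eqref{generic}. By \eqref{shift}, the left side changes by at most $n^C\Delta/M=o(1)$. After this replacement, adding all non-generic tuples in $\Omega^r$ changes it by at most $(R\Delta^{-d})^re^{-cn}=o(1)$. So the left side of \eqref{generic} equals
\[
\ee'\bigl(\rho(z_1)\cdots\rho(z_r)\bigr)+o(1).
\]
By Lemma \ref{llt} and the definition of $\mg$, each $\rho(z_l)$ is $\gamma+o(1)$ outside an event of $\pp'$-probability at most $e^{-cn}$. By \eqref{supbd}, it never exceeds $\exp(Cn^{1/4})$. This gives \eqref{generic}.
\end{proof}

\begin{cor}\label{second}
Let $W=W_1$ be as in Proposition \ref{moments}. Suppose that $Q(\sigma)=o(|W|/R)$, uniformly over all $\sigma\in\Omega$ with $V(\sigma)\in W$. Then
\[
Z:=\frac R{|W|}\,Q(\sigma\in\Omega,\ V(\sigma)\in W)
\]
satisfies $\ee'(Z-\gamma)^2\to0$.
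\end{cor}
\begin{proof}
Proposition \ref{moments} gives $\ee'Z=\gamma+o(1)$, and shows that the proper pairs contribute $\gamma^2+o(1)$ to $\ee'Z^2$. The other pairs contribute at most $k!\,o(1)\,\ee'Z$.
\end{proof}

For the last result of this section, assume either that we are in the free case, and put $g:=k!$, or that the $m_a$ are distinct, and put $g:=1$. Each allowed partition then has $g$ admissible labelings, and either all or none of them are typical. A \emph{shell} is the set of points of $\Gamma_j$ whose norm lies in some interval. For a shell $W$, let $N(W)$ be the number of allowed partitions whose labelings satisfy $V(\sigma)\in W$.

\begin{prop}\label{counts}
Let $w$ satisfy \eqref{wcond}. Let $W_1,\ldots,W_s$ be disjoint shells in $\{\|z\|\le w\}$, each with at least $cw^d$ elements. Suppose that $\gamma\ge c$, and that for some function $\Lambda$ of $y$, we have $Q(\sigma)=(1+o(1))e^{-\Lambda}$ uniformly over admissible $\sigma$ with $\|V(\sigma)\|\le w$. Put $\beta:=\gamma e^\Lambda/(gR)$. Then the following hold under $\pp'$.
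\begin{enumerate}
\item[$(a)$] If $\beta|W_1|\to\infty$, then $N(W_1)/(\beta|W_1|)\to1$ in probability.
\item[$(b)$] If $\beta|W_l|\to\alpha_l\in(0,\infty)$ for each $l$, then $N(W_1),\ldots,N(W_s)$ converge jointly to independent Poisson variables with means $\alpha_1,\ldots,\alpha_s$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{atyp} and \eqref{crude}, the atypical partitions contribute $o(\beta|W_l|)$ to $\ee'N(W_l)$. So we may count only the typical ones. If $\sigma$ is admissible and $V(\sigma)\in W_l$, then
\[
\frac{R\,Q(\sigma)}{|W_l|}=\frac{(1+o(1))\gamma}{g\beta|W_l|}.
\]
Part $(a)$ now follows from Corollary \ref{second}. For part $(b)$, apply Proposition \ref{moments} with $W_l$ repeated $r_l$ times. It shows that the joint factorial moment of order $(r_1,\ldots,r_s)$ converges to $\prod_l\alpha_l^{r_l}$. These are the factorial moments of the stated Poisson law.
\end{proof}

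\section{Proof of Theorem \ref{thm1}}

We work in the free case, with $h=(\log k)/(k-1)$. Condition \eqref{hcond} holds by Lemma \ref{entropy}. We have $M_*=e^{nh+o(n)}$ and $Q\equiv k^{-n}$. With $\Lambda=n\log k$, the value of $\gamma$ in Lemma \ref{llt} gives
\[
\beta=\frac{\gamma k^n}{k!\,R}=\lambda.
\]

\begin{proof}[Proof of parts $(a)$ and $(b)$]
Passing to subsequences, we may assume that $M<\exp(n^{1/4})$ either for all $n$ or for no $n$. The first possibility arises only in part $(a)$. In that case $\Delta=1$ and $\xi=0$. By Lemma \ref{llt}, with high probability each of the $\binom kJ$ points $z\in\Gamma_J$ with $\|z\|\le1$ equals $V(\sigma)$ for $(1+o(1))k!\,\lambda$ labelings $\sigma$. This proves $(a)$.

In the second case, $w=1$ satisfies \eqref{wcond}, because $\lambda$ is bounded away from zero. Apply Proposition \ref{counts} to the shell $\{z\in\Gamma_j:\|z\|\le1\}$, which has $\binom kj$ points. Both parts follow on averaging over $y$, since $\pp(\mg)\to1$ and $\pp(J=j)\to1/k$.
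\end{proof}

\begin{proof}[Proof of part $(c)$]
Take finitely many disjoint intervals of positive length inside some $[0,K]$. Let $W_l$ be the set of $z\in\Gamma_j$ for which $\lambda\|z\|^d$ lies in the $l$th interval, and let
\[
w:=(K/\lambda)^{1/d}=K^{1/d}M/M_*.
\]
Then $w\to\infty$ and \eqref{wcond} holds. By \eqref{ball}, $\lambda|W_l|$ converges to the length of the $l$th interval. So Proposition \ref{counts}$(b)$ gives the Poisson limit. The first two points of the limit process are almost surely positive and distinct. Hence $D_1\to\infty$ in probability and $\pp(D_1<D_2)\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

We begin by producing a kernel in $\mq(p)$ that is bounded away from zero. Its existence shows that $\kappa_c(p)>0$.

\begin{lmm}\label{tilt}
If \eqref{feas} holds, there are unique $\zeta,\eta\in\rr^k$ with $\zeta_k=\eta_k=0$ such that the kernel $q^0(a|x)\propto\exp(\zeta_ax+\eta_a)$ belongs to $\mq(p)$. They depend continuously on $p$.
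\end{lmm}
\begin{proof}
The required $(\zeta,\eta)$ are the critical points, on $\{\zeta_k=\eta_k=0\}$, of
\[
\Psi(\zeta,\eta):=\int_0^1\log\sum_ae^{\zeta_ax+\eta_a}\,dx-\sum_a\Bigl(\frac{\zeta_a}{2k}+\eta_ap_a\Bigr).
\]
The Hessian is positive definite on this subspace. This gives uniqueness, and continuity by the implicit function theorem.

For existence, we show that $\Psi\to\infty$ at infinity. We have $\Psi\ge\Psi_\infty$, where $\Psi_\infty$ is defined by replacing the integrand with $\max_a(\zeta_ax+\eta_a)$. Since $\Psi_\infty$ is continuous and positively homogeneous, it is enough to show that $\Psi_\infty>0$ unless $\zeta$ and $\eta$ are both constant vectors.

Reorder the labels so that $\zeta_1\le\cdots\le\zeta_k$, and let $s_a:=p_1+\cdots+p_a$. Bound the maximum on $(s_{a-1},s_a]$ from below by its $a$th term. Summation by parts gives
\[
\Psi_\infty\ge\frac12\sum_{a<k}(\zeta_{a+1}-\zeta_a)\Bigl(\frac ak-s_a^2\Bigr).
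\]
By \eqref{feas}, this is positive unless $\zeta$ is constant. If $\zeta$ is constant, then $\Psi_\infty=\max_a\eta_a-\sum_ap_a\eta_a$. This is positive unless $\eta$ is constant, because \eqref{feas} forces $p_a>0$ for all $a$.
\end{proof}

\begin{proof}[Proof of part $(a)$ and of the upper bound in part $(b)$]
Take any $h\in(0,\kappa_c(p))$ and put $w:=\max\{1,Me^{-nh}\}$. We will show that $D^{(m)}\le w$ with high probability. Part $(a)$ follows by taking $h>\kappa$, and the upper bound in part $(b)$ follows by letting $h$ increase to $\kappa_c(p)$.

There is a kernel $q^*\in\mq(p)$ with
\begin{equation}\label{strict}
H_{q^*}(P)>(|P|-1)h\quad\text{whenever }|P|\ge2.
\end{equation}
This property is stable under perturbations that are small in $L^1$. Mixing $q^*$ with a little of $q^0$, we may assume that $q^*\ge2c$. By convolving its periodic extension with a bump function, we get a Lipschitz kernel $\tilde q\ge2c$ that is as close to $q^*$ in $L^1$ as we like.

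For a probability vector $p'$ near $p$, add to each $\tilde q(a|x)$ the unique affine function of $x$ that makes \eqref{constr} hold with $p'$ in place of $p$. These corrections are linear in the errors in \eqref{constr}. So they are uniformly small, and their sum over $a$ is zero. Let $q_n$ and $q$ be the resulting kernels for $p'=m/n$ and $p'=p$. They satisfy \eqref{regular}, and $q$ satisfies \eqref{strict}.

Let $W:=\{z\in\Gamma_j:\|z\|\le w\}$. Then $|W|\ge cw^d$, so $|W|/R\ge e^{-nhd-o(n)}$. By \eqref{typ} and \eqref{strict} for the partition into singletons, $Q(\sigma)\le e^{-nhd-cn}$ on $\Omega$. So Corollary \ref{second} applies, and $Z-\gamma\to0$ in probability. Since $1/\gamma$ is tight, $Z>0$ with high probability. On this event, $D^{(m)}\le w$.
\end{proof}

\begin{proof}[Proof of the lower bound in part $(b)$]
Take any $h\in(\kappa_c(p),\kappa)$ and put $w:=Me^{-nh}$, so that $w\to\infty$. We have to show that $D^{(m)}>w$ with high probability.

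We claim that there is an $\ep>0$ with the following property: if a kernel $q$ satisfies \eqref{constr} up to errors of at most $\ep$, then some $P$ with $|P|\ge2$ satisfies
\begin{equation}\label{deficit}
H_q(P)\le(|P|-1)h-\ep.
\end{equation}
If not, take counterexamples with $\ep\to0$, and pass to a weak limit $q$ in $L^2$. Then $q\in\mq(p)$. The map $q\mapsto H_q(P)$ is concave and norm continuous, hence weakly upper semicontinuous. So $H_q(P)\ge(|P|-1)h$ for all $P$, which contradicts $h>\kappa_c(p)$.

Condition on a value of $y$ for which $\mg_0$ holds. Divide $(0,1]$ into $K$ equal intervals, where $K>2/\ep$ is fixed. Each interval contains $(1+o(1))n/K$ of the $y_i$. For a labeling $\sigma$, let $q_\sigma(a|x)$ be the frequency of the label $a$ among the indices $i$ for which $y_i$ lies in the same interval as $x$.

Suppose that $\sigma$ is admissible and has discrepancy at most $w$. Then $S_a/(Mn)=1/(2k)+o(1)$ for all $a$, so $q_\sigma$ satisfies \eqref{constr} up to errors $1/K+o(1)$. Hence \eqref{deficit} holds for $q_\sigma$ and some $P$. The sequence $\tau:=(P(\sigma_i))_{i\le n}$ uses every block of $P$, and
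\begin{equation}\label{blocks}
\Bigl|\sum_{i:\tau_i=A}X_i-\frac{|A|}kT\Bigr|\le kw\quad\text{for all }A\in P.
\end{equation}

Fix $P$ and let $s:=|P|$. The entropy $H_{q_\sigma}(P)$ depends only on $\tau$. By the entropy bound for multinomial coefficients, applied in each of the $K$ intervals, at most $\exp(n(s-1)h-\ep n+o(n))$ sequences $\tau$ satisfy \eqref{deficit}.

For one such $\tau$ that uses every block, leave out a block $A_0$ and pick an index $i$ with $\tau_i=A$ for each other block $A$. Condition on the remaining weights. The expressions in \eqref{blocks} for $A\ne A_0$ are affine functions of the chosen weights, with matrix $(1_{\{A=A'\}}-|A|/k)_{A,A'\ne A_0}$. The determinant of this matrix is $|A_0|/k\ne0$. So \eqref{blocks} has probability at most
\[
(Cw/L)^{s-1}=e^{-n(s-1)h+o(n)}.
\]
A union bound over $P$ and $\tau$ gives $\pp(D^{(m)}\le w\mid y)\le e^{-\ep n+o(n)}$.
\end{proof}

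Here is an example in which the minimum over $P$ matters. Let $k=3$ and $p=(u,\frac{1-u}2,\frac{1-u}2)$, and let $u$ increase from $1/3$ to $u_0:=1/\sqrt3$. At $u=u_0$, the constraints \eqref{constr} force $q(1|x)=1_{\{x\le u_0\}}$, so that $H_q(\{\{1\},\{2,3\}\})=0$. By the compactness argument above, $\kappa_c(p)\to0$ as $u\to u_0$. On the other hand, $\mq(p)$ contains a mixture of the uniform kernel and the kernel $(1_{\{x\le u_0\}},\frac121_{\{x>u_0\}},\frac121_{\{x>u_0\}})$. By concavity, the entropy of this mixture for the partition into singletons stays above $(1-u_0)\log2$.

\section{Proof of Theorem \ref{thm3}}

Here $v_1=1$ and $v_2=-1$. After a linear change of parameters, the kernel of Lemma \ref{tilt} becomes
\[
q^0(a|x)=\frac{e^{-v_a(\zeta x+\eta)}}{2\cosh(\zeta x+\eta)},
\]
and \eqref{constr} becomes the pair of equations in Section \ref{intro}. Let $P$ be the partition of $\{1,2\}$ into singletons. For $q\in\mq(p)$, Gibbs' inequality gives
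\[
H_q(P)\le-\int_0^1\sum_aq(a|x)\log q^0(a|x)\,dx=\varphi(b),
\]
with equality for $q=q^0$. Thus $\kappa_c(p)=\varphi(b)$. If $\zeta$ were $0$, the equations would give $\eta=0$ and $b=0$. Hence $\nu>0$.

We apply Section \ref{secexact} with $q=q^0$, $h=\varphi(b)$ and $g=1$. For $q_n$ we take the kernel of the same form whose parameters $(\zeta_n,\eta_n)$ correspond to $b_n$. Then \eqref{regular} and \eqref{hcond} hold. Let
\[
\Lambda:=nb_n\eta_n+\sum_{i=1}^n\log\bigl(2\cosh(\zeta_ny_i+\eta_n)\bigr).
\]
Since $|x_i-y_i|\le n^{-2}$, every admissible $\sigma$ satisfies
\[
Q(\sigma)=\exp\bigl(-\Lambda-\zeta_nV(\sigma)/M+O(1/n)\bigr).
\]
So the hypothesis on $Q$ in Proposition \ref{counts} holds whenever $w=o(M)$.

The mean of $\Lambda$ is $n\varphi(b_n)+o(1)$. By the central limit theorem, $G_n:=n^{-1/2}(\Lambda-n\varphi(b_n))$ converges in law to $G$. For $K\ge1$, let
\[
\mg_K:=\mg\cap\{|G_n|\le K,\ \gamma\ge1/K\}.
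\]
This event is determined by $y$, and $\liminf_n\pp(\mg_K)\to1$ as $K\to\infty$. So it suffices to argue on $\mg_K$ with $K$ fixed. There we have
\begin{equation}\label{logbeta}
\log\beta=\sqrt n\,(G_n-t_n)+O(\log n).
\end{equation}

\begin{proof}[Proof of parts $(a)$ and $(b)$]
Suppose that $G_n-t_n\ge1/K$. Then $t_n\le K$, so $w=1$ satisfies \eqref{wcond}. Also $\beta\to\infty$. By Proposition \ref{counts}$(a)$, $N^{(m)}=(1+o(1))\binom2J\beta$ with high probability. Together with \eqref{logbeta}, this proves $(b)$.

If instead $G_n-t_n\le-1/K$, then \eqref{crude} gives $\ee'N^{(m)}\le n^Ce^\Lambda/M\to0$. Since $G$ has a bounded density, $\pp(|G_n-t_n|<1/K)\le C/K+o(1)$, with $C$ not depending on $K$. Letting $K\to\infty$ proves $(a)$.
\end{proof}

\begin{proof}[Proof of part $(c)$]
On $\mg_K$ we have $\beta\to0$ and $1/\beta=Me^{-nh+o(n)}$. So every fixed positive multiple $w$ of $1/\beta$ satisfies \eqref{wcond} and is $o(M)$. As in the proof of Theorem \ref{thm1}$(c)$, Proposition \ref{counts}$(b)$ shows that the discrepancies, multiplied by $\beta$, converge under $\pp'$ to a Poisson process of rate one. Hence the optimum is unique with high probability, and $\log D^{(m)}+\log\beta$ is tight. The limit law now follows from \eqref{logbeta} and the symmetry of $G$.
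\end{proof}

\section{Proof of Theorem \ref{thm4}}

For part $(a)$, take $M=k^{2n}$ and $X_i=\lceil MU_i\rceil$. Then $\lambda\to0$ and $|D-D_1/M|\le n/M=o(1/M_*)$. So the claim follows from Theorem \ref{thm1}$(c)$.

For part $(b)$, note that $D\le1$, as one sees by adding the weights one at a time to a part of least load. We will prove that
\begin{equation}\label{tail}
\pp(M_*D>t)\le\frac C{t^2}+\frac{e^{-cn}}t\qquad\text{for }1\le t\le M_*.
\end{equation}
Since $\log M_*=O(n)$, this gives $\int_K^\infty\pp(M_*D>t)\,dt\le C/K+o(1)$. Therefore $\ee(M_*D)$ converges to the mean of the limit law of $M_*D$, which is $\Gamma(1+1/d)$.

From now on, $V(\sigma)$ and $S_a(\sigma)$ are formed with the weights $U_i$. Let $\delta:=t/M_*\le1$. Let $f$ be a smooth probability density on $\rr^d$ supported in $\{\|z\|\le1\}$. Let $\chi$ be a Schwartz function whose Fourier transform is even, takes values in $[0,1]$, equals $1$ for $|\theta|\le1$, and vanishes for $|\theta|\ge2$. Put $f_\delta(z):=\delta^{-d}f(z/\delta)$ and $\chi_n(z):=n^d\chi(nz)$. Split $f_\delta$ into low and high frequencies by setting
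\[
g_0:=f_\delta*\chi_n,\qquad g_1:=f_\delta-g_0.
\]
Then
\begin{equation}\label{ghat}
\hat g_1(\theta)=0\text{ for }|\theta|\le n,\qquad|\hat g_1|\le1,\qquad\int|\hat g_1|\le C\delta^{-d}.
\end{equation}
If $k=2$, let $\Omega'$ be the set of all labelings. If $k\ge3$, let it be the set of labelings in which the number of uses of each label is within $n^{2/3}$ of $n/k$. Define
\[
Z_l:=k^{-n}\sum_{\sigma\in\Omega'}g_l(V(\sigma)),\qquad l=0,1.
\]

\begin{lmm}\label{low}
Outside an event of probability at most $k^{-2n}$, we have $\sum_iU_i\ge cn$ and $Z_0\ge cn^{-d/2}$.
\end{lmm}
\begin{proof}
Let $\mathcal E$ be the event that for every $u\in[1,2kn]$, at least half of the indices satisfy $\mathrm{dist}(uU_i,2\pi\zz)\ge\ep$. For fixed $u\ge1$, we have $\pp(\mathrm{dist}(uU_i,2\pi\zz)<2\ep)\le C\ep$. A union bound over an $\ep$-net of values of $u$ gives
\[
\pp(\mathcal E^c)\le(Cn/\ep)\,2^n(C\ep)^{n/2}.
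\]
Fix $\ep$ so small that this is at most $k^{-2n}$, and suppose that $\mathcal E$ holds. Taking $u=1$, we see that half of the $U_i$ are at least $\ep$.

Since $|g_0|\le Cn^d$, extending the sum in $Z_0$ to all labelings changes it by at most $e^{-cn^{1/3}}$. With $\psi(\theta):=k^{-1}\sum_ae^{\ii\theta\cdot v_a}$, the extended sum equals
\[
(2\pi)^{-d}\int\hat f(\delta\theta)\hat\chi(\theta/n)\prod_{i=1}^n\psi(U_i\theta)\,d\theta.
\]
Let $u:=\max_{a,a'}|\theta\cdot(v_a-v_{a'})|$, so that $c|\theta|\le u\le k|\theta|$. We have $|\psi(U_i\theta)|\le\exp(-c\,\mathrm{dist}(uU_i,2\pi\zz)^2)$. So on $\mathcal E$, the product has modulus at most $\exp(-cn\min\{1,|\theta|^2\})$ for all $|\theta|\le2n$.

Substitute $\theta=\theta'/\sqrt n$. For bounded $\theta'$, the integrand is
\[
\exp\Bigl(-\frac1{2kn}\sum_iU_i^2\sum_a(\theta'\cdot v_a)^2\Bigr)+o(1),
\]
uniformly on $\mathcal E$ and in $\delta\le1$. Since $\ep^2/2\le n^{-1}\sum_iU_i^2\le1$, it follows that $n^{d/2}Z_0$ differs by $o(1)$ from a Gaussian integral that is bounded away from zero.
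\end{proof}

If $Z_0+Z_1>0$, then some labeling has discrepancy at most $\delta$. If also $\sum_iU_i\ge cn$, then this labeling uses all labels, and so $D\le\delta$. Therefore
\[
\pp(M_*D>t)\le k^{-2n}+\pp(n^{d/2}|Z_1|\ge c).
\]
Since $t\le M_*\le k^n$, the bound \eqref{tail} follows from Markov's inequality and the next two lemmas.

\begin{lmm}
If $k=2$, then $n^2\,\ee(Z_1^4)\le Ct^{-2}+e^{-cn}t^{-1}$.
\end{lmm}
\begin{proof}
We have $Z_1=(2\pi)^{-1}\int\hat g_1(\theta)\prod_i\cos(\theta U_i)\,d\theta$. Expanding a product of four cosines gives
\[
\ee(Z_1^4)\le\int_{\rr^4}\prod_{l=1}^4|\hat g_1(\theta_l)|\;\biggl|\frac18\sum_\ell\frac{\sin\ell(\theta)}{\ell(\theta)}\biggr|^n\,d\theta,
\]
where $\ell$ runs over the eight forms $\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$. Call a form \emph{small} at $\theta$ if $|\ell(\theta)|<n$. By \eqref{ghat}, we may assume that $|\theta_l|>n$ for every $l$. By Erd\H os' form of the Littlewood--Offord lemma \cite{erdos}, at most $\binom42=6$ of the sixteen sums $\sum_l\pm\theta_l$ then lie in $(-n,n)$. So at most three forms are small. Any three of the forms are linearly independent, since no three vertices of a cube are collinear.

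Consider the region where the small forms are exactly $\ell_1,\ldots,\ell_s$. If $s=0$, its contribution is at most $C\delta^{-4}n^{-n}$. If $1\le s\le3$, the $n$th power in the integrand is at most
\[
\biggl(\frac18\sum_{l=1}^s\Bigl|\frac{\sin\ell_l}{\ell_l}\Bigr|+\frac1n\biggr)^n\le C\Bigl(\frac s8\Bigr)^n\exp\Bigl(-cn\sum_{l=1}^s\min\{1,\ell_l^2\}\Bigr).
\]
Take $\ell_1,\ldots,\ell_s\in(-n,n)$ and a suitable $4-s$ of the $\theta_l$ as new variables. By \eqref{ghat}, the region contributes at most $C\delta^{s-4}(s/8)^nn^{-s/2}$. Since $\delta$ is a constant multiple of $t\sqrt n\,2^{-n}$, we get
\[
n^2\,\ee(Z_1^4)\le C\bigl((16/n)^nt^{-4}+t^{-3}+t^{-2}+(3/4)^nt^{-1}\bigr).\qedhere
\]
\end{proof}

\begin{lmm}
If $k\ge3$, then $n^d\,\ee(Z_1^2)\le Ct^{-d}+e^{-cn}t^{-1}$.
\end{lmm}
\begin{proof}
We have $\ee(Z_1^2)=k^{-2n}\sum_{\sigma,\tau\in\Omega'}E(\sigma,\tau)$, where
\[
E(\sigma,\tau):=\ee\bigl(g_1(V(\sigma))g_1(V(\tau))\bigr).
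\]
Given a pair $(\sigma,\tau)$, form a bipartite graph on two copies of $[k]$, whose edges are the patterns of the pair. Call an edge \emph{heavy} if its pattern occurs at least $\ep n$ times, where $\ep$ is a small constant.

Suppose first that the heavy edges connect all $2k$ vertices. If $\theta\cdot v_a+\theta'\cdot v_{a'}=0$ on all heavy edges $(a,a')$, then $\theta\cdot v_a$ does not depend on $a$. As $\sum_av_a=0$, this gives $\theta=0$, and likewise $\theta'=0$. Consequently, whenever $|\theta|\ge n$, some heavy edge has $|\theta\cdot v_a+\theta'\cdot v_{a'}|\ge cn$. Since $|\ee\, e^{\ii uU_1}|\le2/|u|$, Fourier inversion and \eqref{ghat} give
\[
|E(\sigma,\tau)|\le C\delta^{-2d}(C/n)^{\ep n}.
\]
This decays faster than any exponential, so these pairs are negligible.

Now suppose that the heavy edges do not connect all vertices. Let $A$ and $A'$ be the two sides of one of their components. The numbers of $i$ with $\sigma_i\in A$ and with $\tau_i\in A'$ differ by at most $k^2\ep n$. Since $\sigma,\tau\in\Omega'$, this forces $|A|=|A'|$ if $\ep$ is small. So every component meets both sides.

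Let $s$ be the number of components of the full graph. By Lemma \ref{rank}, the pair has rank at least $2d-(s-1)$. The function $g_1$ is the convolution of $f_\delta$ with a signed measure of total variation at most $C$. So Lemma \ref{anti} gives
\begin{equation}\label{pairbd}
\begin{split}
|E(\sigma,\tau)|&\le C\delta^{-2d}\sup_{z,z'}\pp\bigl(\|V(\sigma)-z\|\le\delta,\ \|V(\tau)-z'\|\le\delta\bigr)\\
&\le C\delta^{-(s-1)}.
\end{split}
\end{equation}
Let $q$ be the uniform kernel and $h=(\log k)/(k-1)$, so that $M_*=e^{nh+o(n)}$. For any partition $P$ of $[k]$, the number of $\tau\in\Omega'$ with a given sequence $(P(\tau_i))_{i\le n}$ is at most $k^ne^{-nH_q(P)+o(n)}$. We distinguish three cases.

If $s=1$, let $P$ be the partition of the second copy of $[k]$ given by the heavy components. Then $|P|\ge2$, so $H_q(P)>h$ by Lemma \ref{entropy}; this is where $k\ge3$ is used. Given $\sigma$ and the components, the sequence $(P(\tau_i))_{i\le n}$ is determined except in at most $k^2\ep n$ places. So if $\ep$ is small enough, there are at most $k^{2n}e^{-nh-cn}$ such pairs. By \eqref{pairbd} and $t\le M_*$, they contribute at most $e^{-cn}t^{-1}$ to $n^d\,\ee(Z_1^2)$.

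If $1<s<k$, let $P$ be given by the components of the full graph. Then $\sigma$ and the components determine $(P(\tau_i))_{i\le n}$. By Lemma \ref{entropy}, there are at most $k^{2n}e^{-n(s-1)h-cn}$ such pairs. By \eqref{pairbd}, they contribute at most $e^{-cn}t^{-(s-1)}$.

If $s=k$, then $\tau$ is a relabeling of $\sigma$, and there are at most $k!\,k^n$ such pairs. The loads $S_1(\sigma),\ldots,S_k(\sigma)$ are independent. Each is a sum of at least $n/(2k)$ uniform variables, and so has density at most $Cn^{-1/2}$. Conditioning on $S_k$ in the first line of \eqref{pairbd}, we get $|E(\sigma,\tau)|\le C\delta^{-d}n^{-d/2}$. These pairs therefore contribute at most
\[
Cn^{d/2}k^{-n}M_*^d\,t^{-d}\le Ct^{-d}.\qedhere
\]
\end{proof}

\end{document}
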